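# On the Time Dependence of Quantum Entropy and the Limits of Excess Entropy Production in a System-Environment Pure State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotshaw and Kellman gave approximate "master" formulas for the entropy $S^Q_{univ}$ of a pure system-environment state in the zero-order energy basis, before and after a Lorentzian wave packet equilibrates under a random coupling. Here a master relation is proved for arbitrary initial states in the bulk of the spectrum and for the whole course of equilibration. Its error vanishes as a power of the dimension. It holds at each time up to nearly the Heisenberg time, and at most times in every later window of that length. For a single zero-order initial state it gives an explicit entropy curve with no fitted parameter. The excess entropy production of a general state equals that of a single zero-order state minus a conditional entropy, so the single state is the maximum. There is also a sharp lower bound, $-(1-\gamma_{EM})\approx-0.423$. Wide packets with smooth amplitudes attain it, and their total entropy can decrease as they equilibrate.

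## I. INTRODUCTION

The subject of this paper is the entropy produced when a small system $\mathcal S$ and an environment $\mathcal E$, together in a pure state, come to equilibrium. The von Neumann entropy of the whole stays zero. Barnes, Lotshaw and Kellman [1,2] therefore used the Shannon entropy of the amplitudes $c_\alpha(t)$ in the zero-order energy basis $|\alpha\rangle=|s\rangle|\epsilon\rangle$,

$$S^Q_{univ}(t)=-\sum_\alpha |c_\alpha(t)|^2\ln|c_\alpha(t)|^2. \tag{1}$$

Classical thermodynamics predicts a change $\ln(\rho_f/\rho_0)$, where $\rho_0$ and $\rho_f$ are the initial and final densities of accessible states. The remainder is the excess entropy production,

$$\Delta S^x=\Delta S^Q_{univ}-\ln(\rho_f/\rho_0). \tag{2}$$

Lotshaw and Kellman [3] studied a random Lorentzian packet of half-width $\gamma_0$ under a random coupling of strength $k$. They found at equilibrium

$$S^Q_{univ}\approx\ln(4\pi\gamma_f\rho_f)-g_0,\qquad \Delta S^x\approx\ln\frac{\gamma_f}{\gamma_0},\qquad \gamma_f=\gamma_0+2\pi k^2\rho_f, \tag{3}$$

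where $g_0=1-\gamma_{EM}$ and $\gamma_{EM}$ is the Euler-Mascheroni constant. For very narrow packets they replaced the excess by its value for a single zero-order state,

$$\Delta S^{x,max}=\ln(8\pi^2k^2\rho_f\rho_0)-g_0. \tag{4}$$

These formulas cover one family of states at the two ends of the evolution. They also rely on Gaussian amplitude statistics that were inferred from simulations.

Much is known about the eigenstates of such Hamiltonians. Their Lorentzian profile [4,5] and Gaussian fluctuations have been established rigorously [6–8]. Recent work treats eigenstate thermalization for general zero-order Hamiltonians [9] and eigenvector occupation statistics [10]. In the time domain, Erdős, Henheik, Reker and Riabov [11] proved a relaxation law for expectation values, following Dabelow and Reimann [12]. The increase of a coarse-grained Boltzmann entropy has also been proved in random matrix models [13]. These results do not determine Eq. (1), which depends on the fluctuations of each time-evolved amplitude.

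Two other lines of work come closer. Mark et al. [14,15] derived Porter-Thomas statistics and the deficit $g_0$ for the infinite-time ensemble of a nonresonant Hamiltonian, in terms of time-averaged probabilities that must be supplied separately. For finite times and a single zero-order initial state there is the semi-analytical formula of Flambaum and Izrailev [16], in which the number of participating states is usually taken from numerical data [17].

The present goal is to determine $S^Q_{univ}(t)$ for an arbitrary initial state, including the terms of order one that make up the thermodynamics.

The paper is organized as follows. Section II specifies the model. Section III describes the mechanism informally. Section IV states the master relations and their consequences, and Section V sums up. The proofs are in the Supplemental Information.

## II. MODEL SYSTEM AND ENVIRONMENT

We set $\hbar=k_B=1$. As in Refs. [2,3], the system has a few fixed levels $E_s$. The bath has density of states $\rho_{\mathcal E}(E)=Ae^{E/T}$ on a fixed finite energy range. The number of bath levels in any interval differs from the integral of $\rho_{\mathcal E}$ by at most a constant. The total dimension $N$ grows in proportion to $A$. With $s_0$ the initial system level,

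$$\rho_f(E)=\sum_s\rho_{\mathcal E}(E-E_s),\qquad \rho_0(E)=\rho_{\mathcal E}(E-E_{s_0}). \tag{5}$$

Let $J$ be an open interval of total energies at which every system level is accessible. The ratio $\rho_f/\rho_0$ is constant on $J$.

The Hamiltonian is $H=H_0+V$, with $H_0|\alpha\rangle=E_\alpha|\alpha\rangle$. The coupling $V$ belongs to the Gaussian orthogonal ensemble, with variance $k^2$ off the diagonal and $2k^2$ on it. Ref. [3] sets the diagonal to zero, and we return to that variant below. For some fixed $\nu>0$, as small as we please, we assume

$$N^{-1+\nu}\le\Gamma\le N^{-\nu},\qquad \Gamma=Nk^2. \tag{6}$$

The spreading width is then large compared with the level spacing and small compared with $T$. Define

$$\gamma(E)=2\pi k^2\rho_f(E),\qquad \gamma_\beta=\gamma(E_\beta),\qquad t_*=N^{1-\nu/8}. \tag{7}$$

The time $t_*$ is much longer than the relaxation time $1/\gamma$. It falls short of the Heisenberg time $2\pi\rho_f$ only by the small power $N^{\nu/8}$.

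The initial state is any normalized vector $\sum_\beta c_\beta|\beta\rangle$, chosen independently of $V$, whose components have energies in a fixed closed interval $J_0\subset J$. Nothing else is assumed about its moduli or phases. We write $p_\beta=|c_\beta|^2$.

## III. ENTROPY PRODUCTION: DECAY AND REFILLING OF THE ZERO-ORDER STATES

An informal picture explains the form of the result. Each zero-order state loses its initial amplitude at the Weisskopf-Wigner rate $\gamma/2$ [18]. Meanwhile it is refilled from all the other states, through a sum of many independent couplings. Its amplitude should therefore be a decaying coherent part plus Gaussian noise. Since $H$ is real, this noise need not be circular in the complex plane, and two moments are needed to describe it.

With $\omega=E_\alpha-E_\beta$, define

$$K_{\alpha\beta}(t)=\frac{2k^2}{\omega^2+\gamma_\beta^2}\left[1-e^{-\gamma_\beta t}\left(\cos\omega t+\gamma_\beta\frac{\sin\omega t}{\omega}\right)\right]. \tag{8}$$

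This is another form of the relaxation kernel of Ref. [11]. Now set

$$a_\alpha=e^{-\gamma_\alpha t/2}c_\alpha,\qquad v_\alpha=\sum_\beta K_{\alpha\beta}(t)\,p_\beta, \tag{9}$$

$$u_\alpha=k^2\sum_\beta e^{-\gamma_\beta t}\left(\frac{1-e^{i\omega t}}{\omega}\right)^2c_\beta^2. \tag{10}$$

Let $Z_\alpha(t)$ be the complex Gaussian variable with mean $a_\alpha$ and with

$$\mathbb E|Z_\alpha-a_\alpha|^2=v_\alpha,\qquad \mathbb E(Z_\alpha-a_\alpha)^2=u_\alpha .$$

The picture suggests that $|c_\alpha(t)|$ is distributed like $|Z_\alpha(t)|$. Supplemental Information Sec. B proves this.

## IV. MASTER RELATIONSHIPS FOR $S^Q_{univ}$ AND $\Delta S^x$ FOR ARBITRARY TIME-EVOLVING STATES

### A. Entropy of the States

Under the assumptions of Section II, for all sufficiently large $N$ and uniformly in the initial state,

$$\boxed{\ \mathbb E\left|S^Q_{univ}(t)+\sum_\alpha\mathbb E\left[|Z_\alpha(t)|^2\ln|Z_\alpha(t)|^2\right]\right|\le N^{-\nu/50}\quad\text{for every }0\le t\le t_*.\ } \tag{11}$$

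The outer average is over $V$. It is the average of an absolute deviation, so the formula describes a typical individual Hamiltonian.

For $\gamma t\to\infty$ the quantities $a_\alpha$ and $u_\alpha$ vanish, and the predicted entropy becomes

$$S_{eq}=-\sum_\alpha v_\alpha^{\infty}\ln v_\alpha^{\infty}-g_0,\qquad v_\alpha^{\infty}=\sum_\beta K^{\infty}_{\alpha\beta}p_\beta,\qquad K^{\infty}_{\alpha\beta}=\frac{2k^2}{\omega^2+\gamma_\beta^2}. \tag{12}$$

This value persists through the Heisenberg time and beyond:

$$\boxed{\ \frac1{t_*}\int_{t_0}^{t_0+t_*}\mathbb E\left|S^Q_{univ}(t)-S_{eq}\right|dt\le N^{-\nu/50}\quad\text{for every }t_0\ge0.\ } \tag{13}$$

Eqs. (11) and (13) are the main result. They are proved in Supplemental Information Secs. B and C. The proofs apply to any density for which $\rho_f/N$ is a fixed bounded function of compact support, positive and Lipschitz on $J$. If the diagonal of $V$ is set to zero, Eq. (11) remains valid for $\Gamma t\le N^{\nu/4}$, which includes the entire relaxation.

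The consequences below are derived in Supplemental Information Sec. D. The sign $\simeq$ means equality up to a negative power of $N$. For random quantities, it holds outside an event whose probability is also a negative power of $N$.

### B. Entropy Production in Time

First take a single zero-order initial state. Evaluate $\gamma$ and $\rho_f$ at its energy and put $\tau=\gamma t$. For $t\le t_*$,

$$S^Q_{univ}(t)\simeq\tau e^{-\tau}+(1-e^{-\tau})\left[\ln(\gamma\rho_f)-g_0\right]-\int_{-\infty}^{\infty}K_\tau\left[\ln K_\tau+q(r_\tau)\right]dx, \tag{14}$$

where

$$K_\tau(x)=\frac{1-e^{-\tau}\left(\cos x\tau+x^{-1}\sin x\tau\right)}{\pi(1+x^2)},\qquad r_\tau(x)=\frac{e^{-\tau}(1-\cos x\tau)}{\pi x^2K_\tau(x)}, \tag{15}$$

$$q(r)=1-\sqrt{1-r^2}+\ln\frac{1+\sqrt{1-r^2}}2. \tag{16}$$

At early times $r_\tau\to1$, and the amplitudes fluctuate as real Gaussians with entropy deficit $g_0+1-\ln2\approx0.730$. At late times $r_\tau\to0$, the deficit is $g_0$, and Eq. (14) becomes the first formula of Eq. (3).

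The Flambaum-Izrailev expression [16,17] is $-W\ln W-(1-W)\ln[(1-W)/N_{pc}]$, with $W=e^{-\tau}$. Choose $N_{pc}$ to give the correct final entropy. Then Eq. (14) exceeds that expression by at least

$$(1-e^{-\tau})\left[\ln\frac{1-e^{-\tau}}{\tau^2}-1\right]. \tag{17}$$

This is positive for $0<\tau\le0.3$ and independent of $N$. A constant $N_{pc}$ misses the fact that at early times the transferred probability is spread over an energy range $1/t$, wider than $\gamma$.

Next take a Lorentzian packet on the level $s_0$,

$$p_\beta\propto\frac{X_\beta}{(E_\beta-E_0)^2+\gamma_0^2},\qquad N^{-1+\nu}\le\gamma_0\le N^{-\nu}. \tag{18}$$

Here $E_0$ is a fixed interior point of $J_0$, and the packet is cut off at the ends of $J_0$. The $X_\beta$ are independent copies of a positive variable $X$ with mean one and finite moments. Let $\bar p_\beta$ be the normalized envelope obtained with $X\equiv1$. For the complex Gaussian coefficients of Ref. [3], $X$ is exponential, and for $t\le t_*$,

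$$S^Q_{univ}(t)\simeq-\sum_\alpha\bar p_\alpha(t)\ln\bar p_\alpha(t)-g_0,\qquad \bar p_\alpha(t)=e^{-\gamma_\alpha t}\bar p_\alpha+\sum_\beta K_{\alpha\beta}(t)\bar p_\beta. \tag{19}$$

Eqs. (14) and (19) give the large-bath form of the two kinds of entropy curve that Ref. [3] obtained numerically.

### C. Excess Entropy Production and the Microcanonical Limit

Let the system start in the level $s_0$, with any environment state allowed by Section II. Its excess entropy production at equilibrium is

$$\Delta S^x\simeq\Delta S^{x,max}-S_{cond},\qquad S_{cond}=-\sum_{\alpha,\beta}p_\beta K^\infty_{\alpha\beta}\ln\frac{p_\beta K^\infty_{\alpha\beta}}{v^\infty_\alpha}, \tag{20}$$

with Eq. (4) evaluated at the mean zero-order energy. The conditional entropy $S_{cond}$ is the uncertainty about the initial label $\beta$ that remains when the final label $\alpha$ is known. For every such state, up to a negative power of $N$,

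$$\boxed{\ -g_0\le\Delta S^x\le\Delta S^{x,max}.\ } \tag{21}$$

A single zero-order state attains the upper bound. It is thus the maximum among all states of the same mean energy, whatever their shape. For any packet narrower than $\gamma$ by a power of $N$,

$$\Delta S^x\simeq\Delta S^{x,max}-S^Q_{univ}(0).$$

This replaces the abrupt bend between Eqs. (3) and (4).

For the packets of Eq. (18), with arbitrary phases,

$$\Delta S^x\simeq\ln\frac{\gamma_f}{\gamma_0}+\mathbb E[X\ln X]-g_0. \tag{22}$$

When $X$ is exponential the last two terms cancel, which proves the second formula of Eq. (3). For a smooth packet, $X\equiv1$, the limit $\gamma/\gamma_0\to0$ gives $\Delta S^x\to-g_0$. The lower bound in Eq. (21) is therefore also sharp.

Weak coupling and a wide energy shell are consequently not enough to give the classical result. The initial amplitudes must already carry the deficit $g_0$ that the dynamics will produce. For a smooth wide packet the total change tends to $\ln(\rho_f/\rho_0)-g_0$. This is negative whenever the Boltzmann probability of $s_0$ exceeds $e^{-g_0}\approx0.655$. For example, system levels $0,1,2$ with $s_0=0$ and $T=1/2$ give $\Delta S^Q_{univ}\approx-0.28$.

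## V. SUMMARY AND CONCLUDING REMARKS

In the weak-coupling regime, the entropy of an arbitrary pure state is fixed by three explicit numbers $a_\alpha$, $v_\alpha$ and $u_\alpha$ for each zero-order state. The Lorentzian formulas of Ref. [3] are a special case at equilibrium. The excess entropy production has sharp bounds on both sides, and the second law that holds for $S^Q_{univ}$ in this model is

$$\Delta S^Q_{univ}\ge\ln(\rho_f/\rho_0)-g_0 .$$

The results have three limitations. First, Eq. (13) does not exclude a small fraction of exceptional times in each window after $t_*$, and its proof uses the random diagonal of $V$. Second, Eq. (6) requires $k\rho_f$ to grow, though only as an arbitrarily small power of $N$, so the limit at fixed $k\rho_f$ of Refs. [2,3] is not covered. Third, the error exponents are not optimized and do not give useful numerical bounds for small baths.

---

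# Supplemental Information

Throughout, $\rho=\rho_f$, $c$ is the initial vector, and $c(t)=e^{-iHt}c$. We put

$$\eta=1/t_*,\qquad \delta=N^{-\nu/20}.$$

By Eq. (6), the quantities $\Gamma^{1/2}\ln N$, $(N\Gamma)^{-1}$ and $(N\eta)^{-1/2}$ are smaller than $\delta$ by powers of $N$. The sign $\lesssim$ hides constants independent of $N$, $k$, $t$ and $c$.

An event has overwhelming probability if its complement has probability smaller than every power of $1/N$. The quantities we average have polynomially bounded moments. We therefore omit such complements, along with other terms smaller than every power of $1/N$.

## A: Spectral estimates and continuity of the entropy

### 1. Lorentzian weights

Fix closed intervals $J_0\subset J_1\subset J_2\subset J_3\subset J$, each in the interior of the next. The second-order level shift is the principal value

$$\Delta(E)=k^2\,\mathrm P\!\!\int\frac{\rho(x)\,dx}{E-x}.$$

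On $J_3$, both $\Delta/\Gamma$ and $\gamma/\Gamma$ are bounded and Hölder continuous with exponent $1/2$, and $\gamma/\Gamma$ is bounded below. Extend both as constants beyond the ends of $J_3$. Define

$$\zeta_\alpha=E_\alpha+\Delta(E_\alpha)-\frac i2\gamma_\alpha,\qquad L_\alpha(E)=-\frac1\pi\mathrm{Im}\frac1{E-\zeta_\alpha},\qquad D_\alpha(z)=\int\frac{L_\alpha(E)\,dE}{z-E}.$$

Thus $D_\alpha(z)=1/(z-\zeta_\alpha)$ for $\mathrm{Im}\,z>0$, and $L_\alpha(E)$ is comparable to $\Gamma/[(E-E_\alpha)^2+\Gamma^2]$.

Errors will be measured by $e_\alpha(E)=(\delta+|E-E_\alpha|^{1/2})L_\alpha(E)$. For a vector $x$, put $L_x=\sum|x_\alpha|^2L_\alpha$ and $e_x=\sum|x_\alpha|^2e_\alpha$. Counting levels gives

$$L_\alpha\lesssim\frac1\Gamma,\qquad \sum_\alpha L_\alpha\lesssim N,\qquad \sum_\alpha e_\alpha\lesssim N\delta\ \text{ on }J_3,\qquad \int_{J_3}e_x\lesssim\delta\|x\|^2. \tag{A1}$$

### 2. The resolvent

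Let $G(z)=(z-H)^{-1}$. For $\mathrm{Im}\,z>0$, let $\Sigma(z)$ be the unique solution with $\mathrm{Im}\,\Sigma<0$ of

$$\Sigma=k^2\sum_\alpha(z-\Sigma-E_\alpha)^{-1},$$

and let $M=(z-\Sigma-H_0)^{-1}$.

We quote the local law of Ref. [7], Theorems 2.1 and 2.3, the latter taken there from Ref. [6]. Suppose that $\|H_0\|$ is polynomially bounded. Suppose also that $N^{-1}|\mathrm{Im\,tr}(z-H_0)^{-1}|$ is bounded above and below for $\mathrm{Re}\,z$ in a fixed interval and $\eta\le\mathrm{Im}\,z\le1$, where $N^{-1}\ll\eta\ll\Gamma\ll1$ by powers of $N$. Then for any small $\varepsilon>0$ and any deterministic real vector $x$, with overwhelming probability,

$$|\mathrm{tr}(G-M)|\le\frac{N^\varepsilon}{\mathrm{Im}\,z},\qquad |x^T(G-M)x|\le\frac{N^{2\varepsilon}}{\sqrt{N\,\mathrm{Im}\,z}}\,|\mathrm{Im}\,x^TMx|. \tag{A2}$$

This holds uniformly for $\mathrm{Re}\,z$ in a smaller interval and $\eta\le\mathrm{Im}\,z\le\Gamma$. Our counting assumption implies the hypotheses on a neighborhood of $J_3$. We take $\varepsilon=\nu/200$.

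Let $E=\mathrm{Re}\,z\in J_3$, and let $\Sigma$ range over the disc of radius $\delta\Gamma$ about $\Delta(E)-i\gamma(E)/2$. By summation by parts, the right side of the equation for $\Sigma$ is within $O(k^2/\Gamma)$ of the corresponding integral. By Hölder continuity, that integral is within $O(\Gamma^{3/2})$ of the center of the disc. The disc is therefore mapped into itself, and by Brouwer's theorem it contains $\Sigma(z)$. Hence

$$|M_{\alpha\alpha}-D_\alpha|=|\Sigma+E_\alpha-\zeta_\alpha|\,|M_{\alpha\alpha}D_\alpha|\lesssim e_\alpha(E).$$

Put $D=\mathrm{diag}(D_\alpha)$. Polarization extends Eq. (A2) to complex $x$, and conjugation extends it to the lower half-plane. For $E\in J_3$ and $\eta\le|\mathrm{Im}\,z|\le\Gamma$,

$$|x^\dagger(G-D)x|+|x^T(G-D)x|\lesssim e_x(E),\qquad |\mathrm{Im\,tr}\,G|=\pi\rho(E)\,[1+O(\delta)]. \tag{A3}$$

Let $\mu_x$ be the spectral measure of $H$ in the vector $x$. Since $e_x\lesssim L_x$ on $J_3$,

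$$\mu_x([E-\eta,E+\eta])\le2\eta\,|\mathrm{Im}\,x^\dagger G(E+i\eta)x|\lesssim\eta L_x(E). \tag{A4}$$

In the same way, this interval contains $O(N\eta)$ eigenvalues. All these estimates also hold for $H$ with one row and the corresponding column removed.

### 3. Functions of the Hamiltonian

We use the entire cutoff function

$$\theta(z)=\frac{\ln N}{\sqrt\pi}\int_{J_1}e^{-(z-x)^2\ln^2N}dx .$$

On the real axis $0\le\theta\le1$ and $|\theta'|\lesssim\ln N$. In the strip $|\mathrm{Im}\,z|\le\eta$ it is bounded. Up to negligible terms, it equals one near $J_0$ and zero for $\mathrm{Re}\,z\notin J_2$.

Let $\oint$ run counterclockwise along the boundary of the strip. Suppose $F$ is $\theta$ times a function that is analytic in the strip and bounded there by a power of $N$. Then $F(H)=(2\pi i)^{-1}\oint FG\,dz$, and Eq. (A3) gives

$$\Big|x^\dagger F(H)x-\sum_\beta|x_\beta|^2\!\int FL_\beta\Big|\lesssim\int_{J_2}\max_\pm|F(E\pm i\eta)|\,e_x(E)\,dE. \tag{A5}$$

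The same holds with $x^T$ and $x_\beta^2$ in place of $x^\dagger$ and $|x_\beta|^2$.

### 4. Continuity of the entropy

For $y\in\mathbb C^N$ let $S(y)=-\sum|y_\alpha|^2\ln|y_\alpha|^2$. Then $\|\nabla S\|^2=4\sum|y_\alpha|^2(1+\ln|y_\alpha|^2)^2$. Splitting this sum at $|y_\alpha|^2=N^{-2}$ and at $|y_\alpha|^2=1$ gives

$$\|\nabla S(y)\|\lesssim(1+\|y\|^2)\ln N. \tag{A6}$$

For random vectors whose norms have bounded fourth moments, it follows that

$$\mathbb E|S(y)-S(y')|\lesssim\left(\mathbb E\|y-y'\|^2\right)^{1/2}\ln N. \tag{A7}$$

We also use the Powers-Størmer inequality [19] for positive matrices,

$$\|A^{1/2}-B^{1/2}\|_{HS}^2\le\|A-B\|_1. \tag{A8}$$

It shows that two centered complex Gaussians with moments $(v,u)$ and $(v',u')$ can be coupled with mean square distance $\lesssim|v-v'|+|u-u'|$. Thus a change of the moments of total size $O(\delta)$, summed over $\alpha$, changes the mean entropy by $O(\delta^{1/2}\ln N)$.

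## B: Time evolution up to $t_*$

This section proves Eq. (11). We extract from each amplitude a term linear in the couplings of that state, by the standard device of removing one row and column. Unitarity then shows that almost nothing is left over.

Fix $t\le t_*$. Put $f(z)=\theta(z)e^{-izt}$, which is bounded in the strip, and $y=f(H)c$. Then $\|y\|\le1$. By Eq. (A5),

$$\|y-c(t)\|^2\le1-c^\dagger\theta(H)c\lesssim\delta. \tag{B1}$$

### 1. Decomposition of an amplitude

Fix $\alpha$. Let $H'$ and $\phi$ be $H$ and $c$ with the index $\alpha$ removed, and let $G'$ be the resolvent of $H'$. The removed column $b=(V_{\beta\alpha})_{\beta\ne\alpha}$ is Gaussian and independent of $H'$. The Schur complement formulas are

$$G_{\alpha\alpha}=\frac1{z-H_{\alpha\alpha}-b^TG'b},\qquad (Gc)_\alpha=G_{\alpha\alpha}\,(c_\alpha+b^TG'\phi).$$

They give the exact decomposition

$$y_\alpha=f(H)_{\alpha\alpha}c_\alpha+W_\alpha+R_\alpha, \tag{B2}$$

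$$W_\alpha=\frac1{2\pi i}\oint fD_\alpha\,b^TG'\phi\,dz,\qquad R_\alpha=\frac1{2\pi i}\oint f\,(G_{\alpha\alpha}-D_\alpha)\,b^TG'\phi\,dz.$$

By Eq. (A5), $f(H)_{\alpha\alpha}=e^{-i\zeta_\alpha t}+O(\delta)$ whenever $c_\alpha\ne0$.

Taking residues gives $W_\alpha=b^T\chi$, with $\chi=F_\alpha(H')\phi$ and

$$F_\alpha(E)=\int\frac{f(x)-f(E)}{x-E}L_\alpha(x)\,dx=\theta(E)\Phi_\alpha(E)+O(\ln N),$$

$$\Phi_\alpha(E)=\frac{e^{-i\zeta_\alpha t}-e^{-iEt}}{\zeta_\alpha-E}=-i\int_0^te^{-i\zeta_\alpha s-iE(t-s)}ds. \tag{B3}$$

The $O(\ln N)$ term comes from the difference quotient of $\theta$. For the main term we used the Poisson formula: averaging a bounded analytic function on the lower half-plane against $L_\alpha$ evaluates it at $\zeta_\alpha$.

In the strip, $|\Phi_\alpha(z)|^2\lesssim L_\alpha(\mathrm{Re}\,z)/\Gamma$. In particular, $|F_\alpha|\lesssim1/\Gamma$ on the real axis.

### 2. The Gaussian term

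Dropping the $O(\ln N)$ term changes the vector $W$ by $O(\Gamma\ln^2N)$ in mean square norm. Given $H'$, what remains of $W_\alpha$ is exactly a centered Gaussian. Its two moments are

$$k^2\phi^\dagger(\theta^2|\Phi_\alpha|^2)(H')\phi,\qquad k^2\phi^T(\theta^2\Phi_\alpha^2)(H')\phi.$$

Here $|\Phi_\alpha|^2$ continues analytically as $\Phi_\alpha(z)\overline{\Phi_\alpha(\bar z)}$. We simplify these moments in four steps. Each stated error is summed over $\alpha$, using Eq. (A1).

1. Apply Eq. (A5). The error is $\lesssim k^2\Gamma^{-1}\sum_\alpha\int_{J_2}L_\alpha e_c\lesssim\delta$.

2. Remove the factor $\theta^2$. The error is $\lesssim\int(1-\theta^2)L_c\lesssim\Gamma$.

3. Restore the term $\beta=\alpha$. The error is $\lesssim k^2/\Gamma^2=1/(N\Gamma)$.

4. In the term $\beta$, replace $\zeta_\alpha$ by $\zeta_\beta+\omega$. The displacement is $O(\Gamma|\omega|^{1/2})$. Along it $|\partial_\zeta\Phi|^2\lesssim L_\alpha/\Gamma^3$, because $te^{-\gamma t/2}\lesssim1/\Gamma$. The error is $\lesssim\sum_\beta p_\beta\sum_\alpha k^2|\omega|^{1/2}/(\omega^2+\Gamma^2)\lesssim\Gamma^{1/2}$.

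After step 4 the integrals are explicit. Writing $\gamma=\gamma_\beta$, Eq. (B3) gives

$$k^2\!\int|\Phi|^2L_\beta=k^2\!\int_0^t\!\!\int_0^te^{-i\omega(s-s')-\gamma\max(s,s')}ds\,ds'=2k^2\!\int_0^te^{-\gamma s}\frac{\sin\omega s}{\omega}ds=K_{\alpha\beta}(t), \tag{B4}$$

$$k^2\!\int\Phi^2L_\beta=k^2\Phi(\zeta_\beta)^2=k^2e^{-2i(\zeta_\beta+\omega)t}\left(\frac{1-e^{i\omega t}}{\omega}\right)^2. \tag{B5}$$

These formulas also show that $|u_\alpha|\le v_\alpha$, so $Z_\alpha$ exists. Replacing the phase $\mathrm{Re}\,\zeta_\beta+\omega$ in Eq. (B5) by $\mathrm{Re}\,\zeta_\alpha$ costs no more than step 4.

By Eq. (A8), the variables $Z_\alpha$ can be realized on a common probability space with $V$ so that

$$\sum_\alpha\mathbb E\left|f(H)_{\alpha\alpha}c_\alpha+W_\alpha-e^{-it\,\mathrm{Re}\,\zeta_\alpha}Z_\alpha\right|^2\lesssim\delta. \tag{B6}$$

Independence of different $Z_\alpha$ will not be needed.

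From Eq. (8), $|K|+\Gamma|\partial_\omega K|\lesssim k^2/(\omega^2+\Gamma^2)$. From Eq. (B4), $\rho(E_\beta)\int K\,d\omega=1-e^{-\gamma_\beta t}$. Summation by parts therefore gives

$$\sum_\alpha K_{\alpha\beta}(t)=1-e^{-\gamma_\beta t}+O(\delta). \tag{B7}$$

The first two terms of Eq. (B2) thus account for the whole norm:

$$\sum_\alpha\mathbb E\left(|f(H)_{\alpha\alpha}c_\alpha|^2+|W_\alpha|^2\right)=1+O(\delta). \tag{B8}$$

### 3. The remainder

The first term of Eq. (B2) is even in $b$ and the other two are odd, so it is uncorrelated with them. Expanding $\mathbb E\|y\|^2\le1$ and using Eq. (B8) gives

$$\sum_\alpha\mathbb E|R_\alpha|^2\le O(\delta)+2\sum_\alpha\left|\mathbb E\,\overline W_\alpha R_\alpha\right|. \tag{B9}$$

Since $\nabla_bG_{\alpha\alpha}=2G_{\alpha\alpha}^2G'b$, Gaussian integration by parts in $b$ yields

$$\mathbb E\,\overline W_\alpha R_\alpha=\frac{k^2}{2\pi i}\oint f\;\mathbb E\left[(G_{\alpha\alpha}-D_\alpha)\,\chi^\dagger G'\phi+2G_{\alpha\alpha}^2(\chi^\dagger G'b)(b^TG'\phi)\right]dz.$$

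Only $E=\mathrm{Re}\,z\in J_2$ contributes.

In the first term, $|G_{\alpha\alpha}-D_\alpha|\lesssim e_\alpha(E)$. The bound on $F_\alpha$ and Eq. (A4) for $H'$ give

$$|\chi^\dagger G'\phi|\lesssim\frac1\Gamma\left(1+\int_{J_3}\frac{L_c(x)\,dx}{|E-x|+\eta}\right).$$

The bracket does not depend on $\alpha$, and its integral over $J_2$ is $O(\ln N)$. By Eq. (A1), the first term contributes $O(\delta\ln N)$ to the sum in Eq. (B9).

In the second term, $|G_{\alpha\alpha}|^2\lesssim L_\alpha(E)/\Gamma$ by Eq. (A3). The Cauchy-Schwarz inequality for the average over $b$ gives

$$\mathbb E_b\,|\chi^\dagger G'b|\,|b^TG'\phi|\le k^2\|G'\chi\|\,\|G'\phi\|\lesssim\frac{k^2}{\Gamma}\,\frac{|\mathrm{Im}\,\phi^\dagger G'\phi|}{\eta}\lesssim\frac{k^2L_c(E)}{\Gamma\eta}.$$

The second term therefore contributes $\lesssim k^4N/(\Gamma^2\eta)=1/(N\eta)$.

It follows that $\sum_\alpha\mathbb E|R_\alpha|^2\lesssim\delta\ln N$. Combining this with Eqs. (B1) and (B6),

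$$\sum_\alpha\mathbb E\left|c_\alpha(t)-e^{-it\,\mathrm{Re}\,\zeta_\alpha}Z_\alpha\right|^2\lesssim\delta\ln N. \tag{B10}$$

By Eq. (A7), the mean entropy is within $O(\delta^{1/2}\ln^{3/2}N)$ of the value in Eq. (11).

### 4. Fluctuations of the entropy

Let $f[x,x']$ denote the difference quotient of $f$. In the eigenbasis of $H$, the derivative of $f(H)$ in the direction $B$ has entries $f[\lambda_i,\lambda_j]B_{ij}$. By the Cauchy-Schwarz inequality,

$$\|\partial_By\|^2\le\|B\|_{HS}^2\,\sup_x\int|f[x,x']|^2d\mu_c(x').$$

We have $|f[x,x']|\lesssim1/(|x-x'|+\eta)$. For $x\in J_3$, Eq. (A4) bounds the integral by $O(1/(\Gamma\eta))$. For $x\notin J_3$, the cutoff makes it $O(1)$. The Gaussian Poincaré inequality and Eq. (A6) now give

$$\mathrm{Var}\,S(y)\lesssim\frac{k^2\ln^2N}{\Gamma\eta}=\frac{\ln^2N}{N\eta}.$$

With Eqs. (B1) and (A7), the left side of Eq. (11) is $O(N^{-\nu/40}\ln^{3/2}N)$. This proves Eq. (11).

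Deleting the diagonal of $V$ changes $c(t)$ by at most $t\max_\alpha|V_{\alpha\alpha}|$. For $\Gamma t\le N^{\nu/4}$, the root mean square of this bound is $O(N^{-\nu/4}\sqrt{\ln N})$. Eq. (A7) then gives the statement for the zero-diagonal model.

## C: Time evolution at arbitrarily late times

This section proves Eq. (13). The idea that eigenvectors of nearby energies mix uniformly is familiar from the eigenvector moment flow [8,20]. We need it in total variation, where the error does not grow with $t$. We obtain it directly from the Gaussian density of $H$.

### 1. Spectral cells

Put $m=N^{\nu/4}$, so that $N\eta=m^{1/2}$. Divide $J_2$ into cells $I$ of equal length $w$, comparable to $m/N$, with centers $E_I$. Let $\Pi_I$ be the spectral projector of $H$ on $I$, and let $n_I$ be its rank.

Let $\mathcal P_\eta$ be the Poisson kernel of width $\eta$, and put $\eta_1=(w\eta)^{1/2}$. Let $I^\pm$ be $I$ enlarged or shrunk by $\eta_1$ at each end. Pointwise,

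$$1_{I^-}*\left(\mathcal P_\eta-\frac{2\eta}{\eta_1}\mathcal P_{\eta_1}\right)\le1_I\le\left[1+O\!\left(\frac\eta{\eta_1}\right)\right]1_{I^+}*\mathcal P_\eta.$$

Here $\eta/\eta_1=\eta_1/w\lesssim\delta$ and $w/\Gamma\lesssim\delta$. Integrating against spectral measures and using Eq. (A3), we obtain

$$n_I=w\rho(E_I)[1+O(\delta)],\qquad |\mu_x(I)-wL_x(E_I)|\lesssim w\,e_x(E_I). \tag{C1}$$

In particular, the weight of $c$ outside the cells is $O(\delta)$.

### 2. Eigenstates within a cell

Let $\lambda_j$ and $\xi_j$ be the ordered eigenvalues and the eigenvectors of $H$, and put $d_j=\xi_j^TH_0\xi_j$. The density of $H$ is proportional to $\exp[-\mathrm{tr}(H-H_0)^2/4k^2]$. Given the spectrum $\lambda$, the eigenbasis therefore has a density with respect to Haar measure proportional to

$$\exp\Big(\frac1{2k^2}\sum_j\lambda_jd_j\Big). \tag{C2}$$

Let $\mathcal F$ denote the spectrum, the projectors $\Pi_I$, and the eigenvectors outside the cells. Given $\mathcal F$, Eq. (C2) factorizes, so the bases within different cells are independent. Let $\mathrm{KL}_I$ and $\mathrm{TV}_I$ be the relative entropy and the total variation distance between the law in cell $I$ and Haar measure.

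By Jensen's inequality, $\mathrm{KL}_I$ is at most the actual mean of the cell's exponent minus its Haar mean. Let $\bar\lambda_I$ be the mean eigenvalue in the cell, and put $\bar d_j=\mathbb E[d_j|\lambda]$. Then

$$\mathbb E[\mathrm{KL}_I|\lambda]\le\frac1{2k^2}\sum_{\lambda_j\in I}(\lambda_j-\bar\lambda_I)\bar d_j\le\frac{n_Iw}{2k^2}\left(\max_{\lambda_j\in I}\bar d_j-\min_{\lambda_j\in I}\bar d_j\right). \tag{C3}$$

Two facts control the right side.

First, $\bar d_j$ is nondecreasing in $j$. Put $Y=(\lambda_i-\lambda_j)(d_i-d_j)$. Exchanging $\xi_i$ and $\xi_j$ preserves Haar measure, reverses the sign of $Y$, and multiplies Eq. (C2) by $e^{-Y/2k^2}$. Hence

$$2\,\mathbb E[Y|\lambda]=\mathbb E\left[Y(1-e^{-Y/2k^2})\,\middle|\,\lambda\right]\ge0.$$

Second, for $\lambda_j\in J_2$, Eq. (A4) gives $\langle\alpha|\xi_j\rangle^2\lesssim\eta L_\alpha(\lambda_j)$. Therefore

$$|d_j-\lambda_j|\lesssim\eta\sum_\alpha|E_\alpha-\lambda_j|L_\alpha(\lambda_j)\lesssim m^{1/2}\Gamma\ln N.$$

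Since $d_j$ is bounded, the same estimate holds for $\bar d_j$ with overwhelming probability.

Group consecutive cells into runs of total length comparable to $\Gamma$. By the first fact, the sum of the brackets in Eq. (C3) over a run is at most the increase of $\bar d_j$ across the run. By the second, this increase is $O(m^{1/2}\Gamma\ln N)$. Thus

$$\sum_{I\subset\text{run}}\mathbb E[\mathrm{KL}_I|\lambda]\lesssim m^{5/2}\ln N.$$

A run has of order $N\Gamma/m$ cells. By the Pinsker and Cauchy-Schwarz inequalities, the average of $\mathbb E\,\mathrm{TV}_I$ over a run is

$$\lesssim\left(\frac{m^{7/2}\ln N}{N\Gamma}\right)^{1/2}\lesssim\delta.$$

In each cell, independently, couple the eigenbasis to a Haar basis so that the two differ with conditional probability $\mathrm{TV}_I$. This defines a matrix $\tilde H$ with the same $\mathcal F$. We have $\mu_c(I)\lesssim wL_c(E_I)$, and $L_c$ varies by a bounded factor on each run. Consequently, for all $t$,

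$$\mathbb E\|c(t)-e^{-i\tilde Ht}c\|^2\le4\,\mathbb E\sum_I\mu_c(I)\,\mathrm{TV}_I\lesssim\delta. \tag{C4}$$

### 3. Fluctuations in the coefficients

Work in one cell, of dimension $n$. Put $\sigma(t)=n^{-1}\sum_{\lambda_j\in I}e^{-i\lambda_jt}$. Let $x$ be the normalized vector $\Pi_Ic$. Under $\tilde H$ it evolves to $x_t=Oe^{-i\Lambda t}O^Tx$, where $O$ is a Haar orthogonal matrix and $\Lambda$ contains the eigenvalues in the cell.

For a uniformly distributed real unit vector $o$,

$$\mathbb E\Big|\sum_je^{-i\lambda_jt}o_j^2-\sigma(t)\Big|^2\le\frac2n .$$

Let $P$ project onto a real plane containing $\mathrm{Re}\,x$ and $\mathrm{Im}\,x$. Polarization gives, in root mean square,

$$Px_t=\sigma(t)x+O(n^{-1/2}),\qquad x_t^Tx_t=\sigma(2t)\,x^Tx+O(n^{-1/2}).$$

Together with $\|x_t\|=1$, these relations determine the $2\times2$ Gram matrix of the real and imaginary parts of $(1-P)x_t$. Its mean distance from half the identity is $\lesssim|\sigma(t)|+|\sigma(2t)|+n^{-1/2}$.

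The law of $x_t$ is invariant under real rotations that fix the plane pointwise. The real and imaginary parts of $(1-P)x_t$ therefore equal an independent uniform two-frame times the square root of their Gram matrix.

The same description applies to $g/\sqrt n$, where $g$ is a standard circular complex Gaussian vector. In that case the Gram matrix is within $O(n^{-1/2})$ of half the identity. Using the same frame for both vectors, Eq. (A8) gives

$$\mathbb E\|x_t-g/\sqrt n\|^2\lesssim|\sigma(t)|+|\sigma(2t)|+n^{-1/2}.$$

Do this independently in every cell and use Eq. (C4). For each $t$ we obtain a vector $\Xi$ that is, given $\mathcal F$, a circular Gaussian with covariance

$$\mathcal C=\sum_I\frac{\mu_c(I)}{n_I}\,\Pi_I ,$$

and that satisfies

$$\mathbb E\|c(t)-\Xi\|^2\lesssim\delta+\mathbb E\sum_I\mu_c(I)\left(|\sigma_I(t)|+|\sigma_I(2t)|\right). \tag{C5}$$

The time average enters only at this point. An interval of length $\eta$ contains $O(N\eta)$ eigenvalues. For every $t_0$, therefore,

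$$\frac1{t_*}\int_{t_0}^{t_0+t_*}|\sigma_I(t)|^2dt\le\frac1{n_I^2}\sum_{i,j}\min\left(1,\frac{2\eta}{|\lambda_i-\lambda_j|}\right)\lesssim\frac{\ln N}{m^{1/2}}\lesssim\delta^2.$$

The same bound holds for $\sigma_I(2t)$. The window average of Eq. (C5) is thus $O(\delta)$.

### 4. Entropy of the equilibrium state

By Eq. (C1), $\|\mathcal C\|\lesssim1/(N\Gamma)$. The Poincaré inequality and Eq. (A6) give

$$\mathrm{Var}(S(\Xi)|\mathcal F)\lesssim\frac{\ln^2N}{N\Gamma}.$$

Given $\mathcal F$, each $|\Xi_\alpha|^2$ is exponential, so

$$\mathbb E[S(\Xi)|\mathcal F]=-\sum_\alpha\mathcal C_{\alpha\alpha}\ln\mathcal C_{\alpha\alpha}-g_0\,\mathrm{tr}\,\mathcal C.$$

By Eqs. (C1) and (A1), each of the following replacements has total error $O(\delta)$ when summed over $\alpha$:

$$\mathcal C_{\alpha\alpha}=\sum_I\frac{\mu_c(I)\mu_\alpha(I)}{n_I}\ \to\ \int_{J_2}\frac{L_cL_\alpha}{\rho}\ \to\ \sum_\beta\frac{p_\beta}{\rho(E_\beta)}\int_{\mathbb R}L_\beta L_\alpha\ \to\ v_\alpha^\infty.$$

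The last step uses the convolution of two Lorentzians,

$$\int L_\beta L_\alpha=\frac{\gamma_\beta/\pi}{\omega^2+\gamma_\beta^2}\left[1+O(|\omega|^{1/2})\right].$$

Hence $\mathbb E|S(\Xi)-S_{eq}|\lesssim\delta^{1/2}\ln N$. Eqs. (C5) and (A7) now prove Eq. (13).

## D: Entropy of particular states and bounds on the excess

### 1. A single zero-order state

Let $Z$ be a centered complex Gaussian with moments $(v,u)$, and put $r=|u|/v$. In polar coordinates along its principal axes, $|Z|^2=vX(1+r\cos\varphi)$. Here $X$ is exponential and $\varphi$ is an independent uniform angle. Therefore

$$\mathbb E|Z|^2\ln|Z|^2=v\,[\ln v+g_0+q(r)], \tag{D1}$$

where $q$ is the angular average of $(1+r\cos\varphi)\ln(1+r\cos\varphi)$. Differentiating in $r$ and integrating by parts in $\varphi$ gives $q'(r)=r/(1+\sqrt{1-r^2})$. With $q(0)=0$, this integrates to Eq. (16).

For the initial state $|\beta\rangle$, the term $\alpha=\beta$ in Eq. (11) has variance $O(1/(N\Gamma))$. It contributes $\simeq\tau e^{-\tau}$ to the entropy. The other terms are centered, with $v_\alpha=K_\tau(x)/(\gamma\rho_f)$ and $r=r_\tau(x)$ at $x=\omega/\gamma$.

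Uniformly in $\tau$, the functions $K_\tau$ and $r_\tau K_\tau$ and their derivatives are $O(1/(1+x^2))$. The integrand in Eq. (14) is therefore uniformly Hölder continuous and $O(\ln(2+|x|)/(1+x^2))$. Truncating at $|x|=N^{\nu/10}$ and replacing the sum by an integral gives Eq. (14).

Eq. (B4) gives $K_\tau\le\tau^2/2\pi$ and $\int K_\tau\,dx=1-e^{-\tau}$. Also $q\le1-\ln2$. Inserting these in Eq. (14) gives Eq. (17).

### 2. General states

The definition of $S_{cond}$ gives the identity

$$-\sum_\alpha v^\infty_\alpha\ln v^\infty_\alpha=-\sum_{\alpha,\beta}p_\beta K^\infty_{\alpha\beta}\left(\ln p_\beta+\ln K^\infty_{\alpha\beta}\right)-S_{cond}.$$

By Eq. (B7), the terms with $\ln p_\beta$ give $\simeq S^Q_{univ}(0)$. The entropy integral of a Lorentzian, as in Ref. [3], gives

$$-\sum_\alpha K^\infty_{\alpha\beta}\ln K^\infty_{\alpha\beta}\simeq\ln[4\pi\gamma_\beta\rho_f(E_\beta)].$$

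For the exponential bath the right side is linear in $E_\beta$, so its average is its value at the mean energy. This proves Eq. (20). Every term of $S_{cond}$ is nonnegative, which proves the upper bound in Eq. (21).

If the packet is narrower than $\gamma$ by a power of $N$, then $v^\infty$ differs from a single column of $K^\infty$ by a negative power of $N$ in $\ell^1$. Eq. (A7) gives $\Delta S^x\simeq\Delta S^{x,max}-S^Q_{univ}(0)$.

For the lower bound, let $B_\alpha=\sum_\beta K^\infty_{\alpha\beta}$, where $\beta$ runs over the states with system level $s_0$ and energy in $J_0$. Their density is $\rho_0$, so

$$B_\alpha=\frac{\rho_0}{\rho_f}\int_{J_0}\frac{\gamma(E)\,dE/\pi}{(E_\alpha-E)^2+\gamma(E)^2}+O(\delta)\le\frac{\rho_0}{\rho_f}+O(\delta).$$

Concavity of $-p\ln p$, with weights $K^\infty_{\alpha\beta}/B_\alpha$, gives

$$-v^\infty_\alpha\ln\frac{v^\infty_\alpha}{B_\alpha}\ge-\sum_\beta K^\infty_{\alpha\beta}\,p_\beta\ln p_\beta.$$

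Summing over $\alpha$ and using Eq. (B7), we find

$$S_{eq}+g_0\ge S^Q_{univ}(0)+\ln(\rho_f/\rho_0)-O(\delta\ln N).$$

This is the lower bound in Eq. (21).

### 3. Lorentzian states

For Eq. (18), $\max_\beta\bar p_\beta\lesssim N^{-\nu}$. Chebyshev's inequality gives $\sum\bar p_\beta X_\beta\simeq1$ and

$$S^Q_{univ}(0)\simeq-\sum_\beta\bar p_\beta\ln\bar p_\beta-\mathbb E[X\ln X]\simeq\ln(4\pi\gamma_0\rho_0)-\mathbb E[X\ln X]. \tag{D2}$$

Put $\bar v_\alpha=\sum_\beta K^\infty_{\alpha\beta}\bar p_\beta$. Each summand is comparable to at least of order $N^\nu$ neighboring summands, so it is $O(N^{-\nu}\bar v_\alpha)$. The standard deviation of $\sum_\beta K^\infty_{\alpha\beta}\bar p_\beta X_\beta$ is therefore $O(N^{-\nu/2}\bar v_\alpha)$.

By Eq. (A7), we may replace $v_\alpha^\infty$ by $\bar v_\alpha$ in Eq. (12). Up to a negative power of $N$ in $\ell^1$, $\bar v$ is a convolution of two Lorentzians, of total half-width $\gamma_f=\gamma_0+\gamma(E_0)$. Thus

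$$S_{eq}\simeq\ln(4\pi\gamma_f\rho_f)-g_0 .$$

Subtracting Eq. (D2) and $\ln(\rho_f/\rho_0)$ gives Eq. (22).

Finally, let $c_\beta\propto\sqrt{\bar p_\beta}\,\tilde g_\beta$, with independent standard circular Gaussians $\tilde g_\beta$. The kernels in Eqs. (9) and (10) are $O(K^\infty_{\alpha\beta})$ at all times. The same variance estimate therefore allows us to replace $v_\alpha$ by $\sum_\beta K_{\alpha\beta}(t)\bar p_\beta$, and $u_\alpha$ by its mean, which is zero.

After this replacement, the term $\alpha$ in Eq. (11) depends only on $\tilde g_\alpha$. The sum then has variance $O(N^{-\nu}\ln^2N)$. Once $\tilde g_\alpha$ is also averaged over, $Z_\alpha$ is a centered circular Gaussian of variance $\bar p_\alpha(t)$. Eq. (D1) with $r=0$ gives Eq. (19).
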